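# A short proof of the Mazur intersection property renorming theorem for Asplund spaces of density ω₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Bačák and Hájek that, under Martin's Maximum, every Asplund space of density $\omega_1$ has an equivalent norm with the Mazur intersection property. The proof uses no projectional resolutions, no fundamental biorthogonal systems and no earlier renorming theorem. Of Martin's Maximum it needs only the P-ideal dichotomy and $\mathfrak b>\omega_1$. Its geometric part holds in ZFC and in every density.

## 1. Introduction

All Banach spaces are real and infinite-dimensional. A space is *Asplund* if each of its separable subspaces has a separable dual. A norm has the *Mazur intersection property* (MIP) if every bounded closed convex set is an intersection of closed balls.

### Known results

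Mazur [M] proved that Fréchet smooth norms have the MIP. Phelps [P] showed that a separable space has an MIP renorming exactly when its dual is separable. Giles, Gregory and Sims [GGS] characterized the MIP by the density of weak\* denting points in the dual sphere.

Jiménez Sevilla and Moreno [JM] proved that $X$ has an MIP renorming if $X^*$ has a fundamental biorthogonal system whose coefficient functionals lie in $X$. They also showed that, under the continuum hypothesis, some Asplund space of density $\omega_1$ has no MIP renorming.

The main theorem of Bačák and Hájek [BH] says that no such space exists under Martin's Maximum (MM). Their argument is the only earlier one I know. It combines four results:

- Todorčević's theorem [T2] that, under MM, every space of density $\omega_1$ has a fundamental biorthogonal system;
- the existence of projectional generators on duals of Asplund spaces;
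- the construction of subordinated projectional resolutions of the identity;
- the criterion of [JM].

It also modifies the proofs of the first and third of these. Moreover, an intermediate claim in the arXiv version of [BH] fails for some Asplund spaces; see Remark 2.

### What is new

We use two standard consequences of MM, which already follow from the Proper Forcing Axiom [FMS, T1].

- **$\mathfrak b>\omega_1$.** Any $\omega_1$ functions $\mathbb N\to\mathbb N$ are eventually dominated by a single function.
- **The P-ideal dichotomy (PID).** Let $\mathcal I$ be an ideal of countable subsets of a set $S$, containing the finite sets. Suppose that $\mathcal I$ is a *P-ideal*: for any $A_1,A_2,\ldots\in\mathcal I$ there is $A\in\mathcal I$ with every $A_k\setminus A$ finite. Then either (i) some uncountable subset of $S$ has all its countable subsets in $\mathcal I$, or (ii) $S=\bigcup_nS_n$, where no $S_n$ contains an infinite member of $\mathcal I$.

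**Theorem 1.** *Assume PID and $\mathfrak b>\omega_1$ (for instance, assume MM). Then every Asplund space of density $\omega_1$ has an equivalent norm with the MIP.*

An *almost biorthogonal system* is a bounded family $(x_\alpha,f_\alpha)$ in $X\times X^*$ such that
$$f_\alpha(x_\alpha)=1\ \text{ for all }\alpha,\qquad \sup_{\alpha\ne\beta}|f_\alpha(x_\beta)|<1 .$$
Theorem 1 is immediate from the next two statements.

**Theorem 2 (ZFC).** *An Asplund space $X$ with an almost biorthogonal system of cardinality $\operatorname{dens}X$ has an equivalent norm with the MIP.*

**Proposition 3.** *Assume PID and $\mathfrak b>\omega_1$. Then every Asplund space of density $\omega_1$ has an almost biorthogonal system of cardinality $\omega_1$.*

To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. Proposition 3 is known: it is contained in results of Todorčević [T2] under MM, and of Brech and Todorčević [BT] under the present hypotheses. We give a short complete proof of it, so that no difficulty is left in a citation.

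The use of PID for weak\* null sets comes from [T2]. Our exclusion of alternative (ii) adapts Chaber's proof [C] that a countably compact space with a $G_\delta$ diagonal is compact. Gluing countable decompositions is in the spirit of Moltó, Orihuela and Troyanski [MOT], and the last step of Lemma 4 is Mazur's large-ball argument.

### What we use about Asplund spaces

The only fact we import is the following textbook characterization, due to Namioka, Phelps and Stegall; see [DGZ, Section I.5].

> **(F)** If $X$ is Asplund, every nonempty bounded subset of $X^*$ has nonempty relatively weak\* open subsets of arbitrarily small norm diameter.

We recall two well-known consequences, with their proofs.

**(F1)** *$\operatorname{dens}X^*\le\operatorname{dens}X$.* Fix a base of $(B_{X^*},w^*)$ of cardinality at most $\operatorname{dens}X$, and let $A\subset B_{X^*}$ be $\varepsilon$-separated in norm. By (F), we can remove all the points of $A$ one at a time, transfinitely, each being isolated from the remaining ones by a basic set. These basic sets are distinct, so $|A|\le\operatorname{dens}X$. Now take maximal $1/k$-separated sets for $k\in\mathbb N$.

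**(F2)** *Every bounded sequence in $X^*$ has a weak\* convergent subsequence.* By (F), some weak\* cluster point has a weak\* closed neighbourhood $W$ that meets the set of cluster points in a set of diameter less than $\varepsilon$. The terms lying in $W$ form a subsequence whose set of cluster points has diameter less than $\varepsilon$. Iterate with $\varepsilon\to0$. The diagonal subsequence has a single cluster point, so it converges.

## 2. Good sets and the norm

Call $P\subset X^*$ *$n$-exposing* if $P\subset nB_{X^*}$ and there are vectors $z_p\in nB_X$, $p\in P$, such that
$$p(z_p-z_q)\ge1\qquad\text{for all distinct }p,q\in P.\tag{1}$$
Call $P$ *exposing* if it is $n$-exposing for some $n\in\mathbb N$. Call $E\subset X^*$ **good** if it lies in the norm closure of a countable union of exposing sets. By inserting empty sets, we can always write this union as $\bigcup_nP_n$, where $P_n$ is $n$-exposing.

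Singletons are good. So are subsets, countable unions and norm closures of good sets.

Translates of good sets are also good. Indeed, given $h\in X^*$, split an exposing set into finitely many pieces on each of which $h(z_p)$ varies by at most $1/2$. For distinct $p,q$ in the same piece we have $(p+h)(2z_p-2z_q)\ge1$.

**Lemma 4.** *If $X^*$ is good, then $X$ has an equivalent norm with the MIP.*

*Proof.* Let $\bigcup_nP_n$ be dense in $X^*$, where $P_n$ is $n$-exposing. Using the vectors $z_p$ that belong to $P_n$, put
$$A_n=\bigcup_{p\in P_n}\bigl(z_p+n^{-1}B_{\ker p}\bigr)\subset(n+1)B_X,$$
with $A_n=\{0\}$ if $P_n$ is empty. By (1) and $\|p\|\le n$, we have $\sup_{A_n}p=p(z_p)$ for every $p\in P_n$. Let
$$A=\Bigl\{\sum_n2^{-n}a_n: a_n\in A_n\Bigr\},\qquad D=\overline{\operatorname{conv}}\,(B_X+A-A).$$
The set $D$ is bounded and symmetric and contains $B_X$. Hence it is the unit ball of an equivalent norm.

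Let $p\in P_n$ and $c=2^{-n}/n$. Then
$$\sup\{p(z): z+cB_{\ker p}\subset D\}=\sup_Dp.\tag{2}$$
To see this, write $B_X+A-A=2^{-n}A_n+H$, where $H$ is the sum of the remaining terms, and use the points $z\in2^{-n}z_p+H$.

To prove the MIP it suffices, by translation, to take a nonempty bounded closed convex set $C$ with $0\notin C$ and find a ball that contains $C$ but not $0$. By separation, density and the boundedness of $C$, some $p\in\bigcup_nP_n$ has $\inf_Cp>0$. Rescale $p$ so that $\sup_Dp=1$; this preserves (2). Put $a=\inf_Cp$ and $b=\sup_Cp$, and fix $R\ge b$ with
$$Rc\ge\sup_{y\in C}\|y\|+2b\sup_{x\in D}\|x\|.$$
By (2), there is $z$ with $z+cB_{\ker p}\subset D$ and
$$1\ge p(z)>\frac R{R+a}\ge\frac12 .$$
Since $D$ is convex and symmetric, it contains $\theta z+cB_{\ker p}$ whenever $|\theta|\le1$.

The ball $(R+a)z+RD$ omits $0$, because $p\ge(R+a)p(z)-R>0$ on it. To see that it contains $C$, write $y\in C$ as $y=\lambda z+w$, where $\lambda=p(y)/p(z)\in[a,2b]$ and $w\in\ker p$. Then $\|w\|\le Rc$ and $|\lambda-a-R|\le R$, so
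$$y-(R+a)z=(\lambda-a-R)z+w\in RD.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Let $X$ be Asplund, let $\kappa=\operatorname{dens}X$, and let $(x_\alpha,f_\alpha)_{\alpha<\kappa}$ be almost biorthogonal. By Lemma 4, it suffices to show that $X^*$ is good.

Multiply the vectors and the functionals by positive constants so that $\|x_\alpha\|\le1$ and $f_\alpha(x_\alpha)\ge1+|f_\alpha(x_\beta)|$ for $\alpha\ne\beta$. Put $T=\{\pm x_\alpha:\alpha<\kappa\}$, and write $f_t=\pm f_\alpha$ for $t=\pm x_\alpha$. Then $|T|=\kappa$, the number $M=\sup_t\|f_t\|$ is finite, and
$$f_t(t-s)\ge1\qquad\text{for all distinct }s,t\in T.\tag{3}$$
Since $T\subset B_X$ is symmetric,
$$\rho(g)=\sup_{t\in T}g(t)$$
is a seminorm on $X^*$. For $s\ne t$, (3) gives $(f_t-f_s)(t-s)\ge2$, and therefore
$$\rho(f_t-f_s)\ge1.\tag{4}$$

The next lemma glues together uncountably many good sets. The point is that if $g$ nearly attains its supremum over $T$ at $t$, then adding a small multiple of $f_t$ makes $t$ the strict maximizer.

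**Lemma 5.** *Let $\varepsilon>0$, and let $E\subset X^*$ satisfy $\rho(g)>\varepsilon$ for all $g\in E$. If $E_t=\{g\in E:g(t)\ge\varepsilon\}$ is good for every $t\in T$, then $E$ is good.*

*Proof.* Fix $\eta>0$. For each $t$, choose $n$-exposing sets $P_{t,n}$, $n\in\mathbb N$, such that the good set $E_t+4\eta f_t$ lies in the closure of $\bigcup_nP_{t,n}$. Put
$$\Omega_t=\{p\in X^*:p(t-s)\ge\eta\text{ for all }s\in T\setminus\{t\}\},\qquad Q_n=\bigcup_{t\in T}(P_{t,n}\cap\Omega_t).$$
The sets $\Omega_t$ are pairwise disjoint.

*Each $Q_n$ is exposing.* Let $\Lambda=(1+2n^2)/\eta$. To $p\in P_{t,n}\cap\Omega_t$ assign $y_p=z_p+\Lambda t$, where $z_p$ is the vector of $p$ in $P_{t,n}$. These vectors are uniformly bounded. Let $q\in Q_n\setminus\{p\}$. If $q\in\Omega_t$, then $p(y_p-y_q)=p(z_p-z_q)\ge1$. If $q\in\Omega_s$ with $s\ne t$, then $p(y_p-y_q)\ge\Lambda\eta-2n^2=1$.

*Each $g\in E$ is within $(4M+1)\eta$ of $\bigcup_nQ_n$.* Choose $t$ with $g(t)>\max\{\varepsilon,\rho(g)-\eta\}$, and put $g'=g+4\eta f_t$. By (3), $g'(t-s)\ge3\eta$ for all $s\ne t$. Since $g\in E_t$, some $P_{t,n}$ contains a point $p$ with $\|p-g'\|\le\eta$. As $\|t-s\|\le2$, this $p$ lies in $\Omega_t$, and hence in $Q_n$. Also $\|p-g\|\le(4M+1)\eta$.

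Taking $\eta=1,\frac12,\frac13,\dots$ shows that $E$ is good. $\blacksquare$

**Lemma 6.** *Let $\varepsilon>0$, and let $E\subset X^*$ satisfy $\rho(g-g')>2\varepsilon$ for all distinct $g,g'\in E$. Then $E$ is good.*

*Proof.* Topological terms in this proof refer to the weak\* topology. Since countable unions of good sets are good, we may assume that $E\subset K=mB_{X^*}$ for some $m$. Let $U$ be the union of all open sets $V\subset X^*$ for which $E\cap V$ is good. Taking finite subcovers, we see that $E\cap C$ is good for every compact $C\subset U$. So it suffices to prove that $K\subset U$.

Suppose not. By (F), there is an open set $V$ such that $V\cap(K\setminus U)$ is nonempty and has norm diameter less than $\varepsilon$. Take a point $h$ of this set and a closed neighbourhood $W\subset V$ of $h$. For each $t\in T$, the set
$$C_t=\{g\in K\cap W:(g-h)(t)\ge\varepsilon\}$$
is compact. Its points lie in $V\cap K$ at distance at least $\varepsilon$ from $h$, so $C_t\subset U$. Hence $E\cap C_t$ is good, and so is $(E\cap C_t)-h$.

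By Lemma 5, the set $\{g-h:g\in E\cap W,\ \rho(g-h)>\varepsilon\}$ is good. At most one $g\in E$ satisfies $\rho(g-h)\le\varepsilon$. Therefore $E\cap W$ is good. This gives $h\in U$, a contradiction. $\blacksquare$

*End of the proof of Theorem 2.* By (F1), there is a norm dense family $(g_\xi)_{\xi<\kappa}$ in $X^*$. Given $\delta>0$, choose $t(\xi)\in T$ recursively so that the points $e_\xi=g_\xi+\delta f_{t(\xi)}$ satisfy
$$\rho(e_\xi-e_\zeta)\ge\delta/2\qquad(\zeta<\xi<\kappa).$$
This is possible because, by (4), each $\zeta<\xi$ rules out at most one value of $t(\xi)$, while $|\xi|<\kappa=|T|$.

By Lemma 6, the set $G_\delta=\{e_\xi:\xi<\kappa\}$ is good. Every $g_\xi$ is within $M\delta$ of $G_\delta$. Hence $X^*$ is the norm closure of $\bigcup_kG_{1/k}$, and so it is good. $\blacksquare$

## 4. Proof of Proposition 3

Let $X$ be Asplund of density $\omega_1$, and write $B=B_{X^*}$. In this section, convergence means weak\* convergence. Call a set or an indexed family in $X^*$ *null* if, for every $x\in X$ and $\varepsilon>0$, only finitely many of its terms $u$ satisfy $|u(x)|\ge\varepsilon$.

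**Step 1: diagonalization.** *If $(u_{k,j})_{k,j\in\mathbb N}$ is bounded and $\lim_ju_{k,j}=0$ for each $k$, then there is $\varphi:\mathbb N\to\mathbb N$ such that the family $(u_{k,j}:k\in\mathbb N,\ j\ge\varphi(k))$ is null.*

For each $x$ in a dense subset of $X$ of cardinality $\omega_1$, choose $\varphi_x$ with $|u_{k,j}(x)|<1/k$ for all $j\ge\varphi_x(k)$. Since $\mathfrak b>\omega_1$, some $\varphi$ eventually dominates every $\varphi_x$. For such an $x$ and any $\varepsilon>0$, the conditions $j\ge\varphi(k)$ and $|u_{k,j}(x)|\ge\varepsilon$ can hold together for only finitely many $k$, and for each $k$ for only finitely many $j$. Boundedness extends this conclusion to all $x\in X$.

Let $S=2B\setminus\{0\}$. By Step 1, the countable null subsets of $S$ form a P-ideal.

**Step 2: alternative (ii) of PID is impossible.** Suppose that $S=\bigcup_nS_n$, where no $S_n$ contains an infinite null set. Let $C_n\supset S_n$ be the set of limits of convergent sequences in $S_n$. A sequence of nonzero functionals tending to $0$ has infinite null range, so $0\notin C_n$.

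Each $C_n$ is sequentially closed. Indeed, suppose that $c_k\to c$ and $c_k=\lim_js_{k,j}$ with $s_{k,j}\in S_n$. Step 1, applied to $s_{k,j}-c_k$, gives $s_{k,\varphi(k)}\to c$.

Call $L\subset B$ *large* if, for every separable subspace $Y\subset X$, it contains a nonzero functional vanishing on $Y$. The ball $B$ is large because $X$ is nonseparable. Singletons are not large, and a countable union of sets that are not large is not large. Since $B\setminus\{g\}\subset\bigcup_n(g+C_n)$ for $g\in B$, we obtain:
$$\text{if $L$ is large and $g\in B$, then $L\cap(g+C_n)$ is large for some $n$.}\tag{5}$$

We define a decreasing sequence $(L_\alpha)_{\alpha<\omega_1}$ of large, sequentially closed sets.

- By (5) with $g=0$, some $B\cap C_n$ is large. Call it $L_0$, and note that $0\notin L_0$.
- Given $L_\alpha$, pick $g_\alpha\in L_\alpha$. By (5), choose $n(\alpha)$ so that $L_{\alpha+1}=L_\alpha\cap(g_\alpha+C_{n(\alpha)})$ is large.
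- At a limit ordinal $\alpha$, put $L_\alpha=\bigcap_{\beta<\alpha}L_\beta$. To check that it is large, let $Y$ be separable, take $\beta_k\uparrow\alpha$, and pick $u_k\in L_{\beta_k}\cap Y^\perp$. By (F2), a subsequence converges. Its limit lies in $L_\alpha\cap Y^\perp$ and is nonzero because $0\notin L_0$.

Thus $g_\beta-g_\alpha\in C_{n(\alpha)}$ whenever $\alpha<\beta<\omega_1$. Choose $\alpha_1<\alpha_2<\cdots$ on which $n(\cdot)$ has a constant value $n$. By (F2), we may assume that $(g_{\alpha_k})$ converges. Then the points $g_{\alpha_{k+1}}-g_{\alpha_k}$ lie in $C_n$ and tend to $0$. Hence $0\in C_n$, a contradiction.

**Step 3: the system.** By PID, alternative (i) holds, so there is an uncountable null set $F\subset S$. Shrinking $F$, assume that $|F|=\omega_1$ and $\inf_{f\in F}\|f\|>0$. Choose a bounded family $(x_f)_{f\in F}$ in $X$ with $f(x_f)=1$. Each set
$$N_f=\{g\in F:|g(x_f)|\ge1/2\}$$
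is finite and contains $f$. By the $\Delta$-system lemma, there are an uncountable $F'\subset F$ and a finite set $\Delta$ such that $N_f\cap N_g=\Delta$ for all distinct $f,g\in F'$.

If $f,g\in F'\setminus\Delta$ are distinct, then $g\in N_g\setminus\Delta$, so $g\notin N_f$ and $|g(x_f)|<1/2$. Hence $(x_f,f)_{f\in F'\setminus\Delta}$ is almost biorthogonal. $\blacksquare$

This completes the proof of Theorem 1.

## 5. Two remarks

Neither remark is used above.

**Remark 1.** In ZFC, *an Asplund space of density $\omega_1$ has an MIP renorming if and only if it has an uncountable almost biorthogonal system.* One direction is Theorem 2.

For the other, essentially the argument of [JM] applies. If the norm has the MIP, then the weak\* denting points of $B_{X^*}$ are norm dense in the dual sphere [GGS]. Since $X^*$ is nonseparable, we can choose such points $f_\alpha$, $\alpha<\omega_1$, with $\|f_\alpha\pm f_\beta\|>1/2$ for $\alpha\ne\beta$. Each $f_\alpha$ lies in a slice $\{g\in B_{X^*}:g(x_\alpha)>r_\alpha\}$ of diameter less than $1/2$, where $\|x_\alpha\|=1$. Thus $|f_\beta(x_\alpha)|\le r_\alpha<f_\alpha(x_\alpha)$ for $\beta\ne\alpha$.

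There are rationals $r,r'$ such that $r_\alpha<r<r'<f_\alpha(x_\alpha)$ for uncountably many $\alpha$. The corresponding pairs $(x_\alpha/f_\alpha(x_\alpha),f_\alpha)$ form an almost biorthogonal system.

**Remark 2.** The proof in the arXiv version of [BH] asserts that, under MM, every Asplund space $X$ of density $\omega_1$ contains an uncountable family of unit vectors $(y_\gamma)_{\gamma\in\Gamma}$ with $(x^*(y_\gamma))_\gamma\in c_0(\Gamma)$ for all $x^*\in X^*$. It deduces that $X^*$ has a fundamental biorthogonal system with coefficient functionals in $X$. Either assertion yields an uncountable family of nonzero vectors of $X$ such that each $x^*\in X^*$ vanishes on all but countably many of them. This is impossible when countably many functionals separate the points of $X$.

For a concrete example, let $X$ be the closed span in $\ell_\infty$ of $c_0$ and the indicators of $\omega_1$ infinite, pairwise almost disjoint subsets of $\mathbb N$, as in [JL]. Then $X/c_0\cong c_0(\omega_1)$, so $X$ is Asplund of density $\omega_1$. The coordinate functionals separate its points. Hence both assertions fail for this $X$, and the criterion of [JM] quoted in Section 1 does not apply to it. The theorem stated in [BH] is nevertheless true in full, by Theorem 1.
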